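# The Instanton Expansion on the Coulomb Branch of $N=2$ Product Group Theories

Claude

*Autonomous unpublished manuscript*

**Abstract**

We express the coefficients of the Seiberg–Witten curve of asymptotically free $\prod_j{\rm SU}(k_j)$ theories in terms of the physical moduli, to all instanton orders, and study where the resulting series converge. For the periods at generic complex moduli we find the exact domain of convergence. For the inverse series, which give the curve and the prepotential, we find an explicit domain valid for any product. For pure ${\rm SU}(k)$ with real moduli we prove that the radius of convergence is exactly the first massless monopole point. For product groups with real moduli and heavy matter, the domain lies between two polydiscs whose radii differ at second order in the inverse masses.

## 1 Introduction

Witten [1] obtained from $M$-theory the form of the curve for $\prod_{j=1}^M{\rm SU}(k_j)$ with bifundamental matter and with $k_0$ and $k_{M+1}$ flavors at the two ends. Erlich, Naqvi and Randall [2] fixed its dependence on the moduli and scales. For $k_j\ge2$ and $\beta_j=2k_j-k_{j-1}-k_{j+1}>0$, as we assume throughout, their result is

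$$\sum_{i=0}^{M+1}(-1)^ic_iP_i(v)\,t^{M+1-i}=0,\qquad c_i=\prod_{n=1}^{i-1}q_n^{\,i-n},\qquad q_n=\Lambda_n^{\beta_n}.\tag{1}$$

(The product in the general formula of [2] stops one factor short; we follow its three-factor example and [3].) Here $P_j=\prod_{l=1}^{k_j}(v-\alpha_{jl})$, and the roots of $P_0$ and $P_{M+1}$ are the flavor masses.

In [2] the moduli $\alpha_{jl}$ are defined only semiclassically. The unambiguous moduli are the periods $a_{jl}$, whose differences are the masses of the $W$ bosons and hypermultiplets. To complete the answer one needs the $P_j$ as functions of $a$ and $q$, and the range in which these expressions hold.

The curve has since been derived from instanton counting [4, 5], which fixes the $P_j$ implicitly through the period equations. These equations were solved to one-instanton order in [3]. For a single factor, the periods are known to all orders [6] and there is a recursion for the prepotential [7]. For SU(2) the radius of convergence has been read off from the monopole singularity; see for example [8]. The $\Omega$-deformed partition function of an asymptotically free quiver is entire in $q$ for generic parameters [9], but this does not control the prepotential, which is a limit of its logarithm. We know of no earlier determination of the domain of convergence for a product group, or of the radius of the ${\rm SU}(k)$ prepotential for $k\geq3$.

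In this paper we take (1) as given and prove three results. By the domain of convergence we mean the interior of the set of $q$ where a series converges absolutely.

**I. The periods.** Let $P_j$ have simple roots, none shared with another $P_i$. Then $a_{jl}=\alpha_{jl}+B_{jl}(\alpha,q)$, with

$$B_{jl}=\sum_{\{n_i\}}\frac{(-1)^n(n-1)!}{\prod_{i\ne j}n_i!}\ \mathop{\rm Res}_{v=\alpha_{jl}}\ \prod_{i\neq j}\left(\frac{c_iP_i}{c_jP_j}\right)^{n_i}.\tag{2}$$

The sum is over integers $n_i\ge0$ with $\sum_i(i-j)n_i=0$ and $n=\sum_in_i>0$. Define

$$K_j=\Big\{v:\ \inf_{\xi>0}\sum_{i\ne j}\Big|\frac{c_iP_i(v)}{c_jP_j(v)}\Big|\,\xi^{\,j-i}\ge1\Big\},\tag{3}$$

which is understood to contain the roots of $P_j$. The series $B_{j1},\dots,B_{jk_j}$ converge if these roots lie in different components of $K_j$. For roots outside a countable union of hypersurfaces, this is exactly their common domain of convergence.

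**II. The coefficients.** The $P_j(v;a,q)$ are given to all orders by (13) below. For arbitrary complex $a$ and masses, they and the instanton prepotential converge on the explicit polydiscs (14).

**III. The radius at real moduli.** For pure ${\rm SU}(k)$ and distinct real $a_l$, the series for the curve and for the prepotential have radius exactly $q^c$. This is the first positive $q$ at which a monopole becomes massless. The same holds with real masses that are heavy in the sense of (15), with the sign of $q$ suitably chosen. For a product group obeying (15), the domain of convergence $\mathcal D$ satisfies

$$\{|q_j|<e^{-\epsilon_j}q_j^c\ \ \forall j\}\ \subset\ \mathcal D\ \subset\ \{|q_j|<q_j^c\ \ \forall j\},\qquad \epsilon_j=128\,(k_{j-1}+k_{j+1})\frac{w^2}{d^2}.\tag{4}$$

Here $q_j^c$ is the monopole point of the $j$th factor with the other couplings switched off, $w$ bounds the spread of the moduli, and $d$ bounds the matter masses from below.

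The main difficulty in III is to exclude nearer singularities at complex $q$. We do so with a comparison principle, which shows that no complex coupling spreads the cuts further along the real axis than the positive coupling of the same modulus.

In the next section we set up the cuts of (1). We then treat ${\rm SU}(k)$ in detail, and finally pass to arbitrary products.

## 2 The Curve and Its Cuts

The $M+1$ sheets of (1) over the $v$ plane are the fivebranes. The fourbranes become cuts joining neighboring sheets. We need a definition of these cuts that makes sense at finite complex coupling. As in the theory of Toeplitz matrices [10], we order the roots by $|t_1|\ge\dots\ge|t_{M+1}|$ and put

$$y_j=P_0\,t_1\cdots t_j/c_j,\qquad U_j=\log|y_j|,$$

so that $y_0=P_0$ and $y_{M+1}=P_{M+1}$. These are the $Y$-functions of [5].

The number $y_j$ is a root of largest modulus of $\prod_{|I|=j}(y-P_0\prod_{i\in I}t_i/c_j)$, a polynomial whose roots sum to $P_j$. Its coefficients are combinations of monomials $\prod_{s=1}^r(c_{i_s}P_{i_s}/c_j)$ with $\sum_s i_s=rj$. The exponent of $q_n$ in $c_i$ is convex in $i$, so no negative power of $q_n$ occurs. Hence $|y_j|$ is continuous in all variables, and $U_j$ is subharmonic in $v$. At $q_j=0$ we have $y_j=P_j$, and the chain breaks into two shorter ones to which the same discussion applies.

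Since $t_j/t_{j+1}=y_j^2/(q_jy_{j-1}y_{j+1})$, we have

$$2U_j\ \ge\ \log|q_j|+U_{j-1}+U_{j+1}.\tag{5}$$

Let $\Gamma_j$ be the set where equality holds. Off $\Gamma_j$, the function $y_j$ is holomorphic and nonzero. At large $v$ the ratios $z_i=q_iP_{i-1}P_{i+1}/P_i^2$ tend to zero. The $|t_i|$ are then distinct and $y_j=P_j(1+O(1/v))$, where the coefficient of $1/v$ depends only on $q$. Thus $\Gamma_j$ is compact and

$$U_j(v)=\int\log|v-s|\,d\mu_j(s),$$

with $\mu_j$ a positive measure of mass $k_j$ that depends weakly continuously on the parameters.

The support of $\mu_j$ is all of $\Gamma_j$. If $U_j$ were harmonic near a point of $\Gamma_j$, the difference of the two sides of (5) would be superharmonic with a zero minimum, and would vanish on a disc. Two branches of $t$ would then have a constant ratio of modulus one, which is impossible at large $v$.

The mass of an open and closed piece of $\Gamma_j$ is a winding number of $y_j$, so it is a positive integer. We call the curve *separated* if each $\Gamma_j$ has the maximal number $k_j$ of components $E_{jl}$. Each cut $E_{jl}$ then has mass one, and

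$$a_{jl}=\frac1{2\pi i}\oint_{E_{jl}}v\,d\log y_j=\int_{E_{jl}}s\,d\mu_j(s).\tag{6}$$

Up to residues, this is the period of $v\,dt/t$ over the cycle $A_{jl}$ traced by $t_1,\dots,t_j$ above a contour around the cut. **The physical moduli are therefore the centers of mass of the cuts.**

We normalize the instanton prepotential by the Matone relation [11, 5],

$$q_j\frac{\partial\mathcal F_{\rm inst}}{\partial q_j}=N_j\equiv\frac12\Big(\int s^2d\mu_j-\sum_la_{jl}^2\Big).\tag{7}$$

At fixed $a$, $N_j$ is a polynomial in $q$ and the coefficients of the curve.

### Inverting the periods

Let $\mathcal W$ be the connected component of the open set of separated curves that contains $q=0$. We claim that the $a_{jl}$ are local coordinates at fixed $q$ everywhere on $\mathcal W$, even where a massless hypermultiplet makes the curve singular.

The traces $\sum_la_{jl}$ and $\sum_l\alpha_{jl}$ differ by a function of $q$, so we need only vary the other $g=\sum_j(k_j-1)$ coefficients. On a smooth curve these variations give a basis $\omega=\delta\log t\,dv$ of holomorphic differentials [1]. The $A_{jl}$ with $l<k_j$ form half of a canonical homology basis at weak coupling, and hence throughout the smooth part of $\mathcal W$. The Jacobian determinant $J$ of the periods therefore obeys

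$$\det G={\rm const}\cdot|J|^2\det{\rm Im}\,\tau,$$

where $G$ is the $L^2$ Gram matrix of the $\omega$ and $\tau$ is the period matrix.

Take any point of $\mathcal W$, and a small disc through it, with coordinate $\zeta$, on which the curve is smooth for $\zeta\ne0$. The monodromy fixes the $A$-cycles, so each $e^{2\pi i\tau_{nn}}$ is single valued and bounded. Hence ${\rm Im}\,\tau=O(\log1/|\zeta|)$.

On the other hand, $G$ is bounded below by the contribution of an annulus at large $v$. There the forms $\delta\log(y_i/y_{i-1})\,dv$ are holomorphic in $\zeta$. They remain independent at $\zeta=0$, because the $y_j$ determine the $P_j$. So $|J|$ is bounded below by a negative power of $\log1/|\zeta|$. Since $J$ is holomorphic, it does not vanish at $\zeta=0$.

### Continuation in the couplings

Fix $a$, with the $a_{jl}$ distinct for each $j$, and continue the solution $P_j(v;a,q)$ from $q=0$ along a path. Suppose that the cuts stay in fixed compact sets $C_{jl}$, disjoint for different $l$.

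The $|y_j|$ are then locally bounded, and so are the $P_j$. Any limiting curve has $\mu_j$ supported on $\bigcup_lC_{jl}$, with mass one on each, so it lies in $\mathcal W$. As $J\neq0$, the solution continues.

If this holds for every path in a polydisc centered at $q=0$, the solution is holomorphic there and its Taylor series converges. Convergence is thus reduced to confining the cuts.

## 3 ${\rm SU}(k)$

For one factor we drop the index $j$ and write $R=P_0P_2$, so that

$$P=y+qR/y,\qquad y=\tfrac12(P+\sqrt W),\qquad W=P^2-4qR.$$

In this section $R=1$ and $a_1<\dots<a_k$ are real. We keep $R$ in the formulas for later use.

### A comparison principle

For a measure $\nu$ of compact support on the real line, write

$$f_\nu(x)=\int|x-s|\,d\nu(s),\qquad V_\nu(x)=\int\log|x-s|\,d\nu(s).$$

Let $\nu=\sum_{l=1}^k\nu_l$, where $\nu_l$ is a probability measure with mean $x_l$, supported in a compact interval $I_l$. The intervals may overlap. Put $f_0=\sum_l|x-x_l|$. Then $f_\nu\ge f_0$, with equality at $x$ exactly when each $\nu_l$ lies on one side of $x$.

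**Lemma.** *Let $\nu'$ have mass $k$ and finite potential, and let $f'=f_{\nu'}+C\ge f_0$ for a constant $C$. If $V_\nu\le V_{\nu'}$ on $\bigcup I_l$, then $f_\nu\le f'$ everywhere. If the first inequality is strict, the second is strict on $\bigcup I_l$.*

*Proof.* The function $\varphi=f'-f_\nu$ is nonnegative off $\bigcup I_l$ and constant near $\pm\infty$. Its second derivative is $2(\nu'-\nu)$. Two integrations by parts give, for $\varepsilon>0$,

$$2\int\log(|x-x_0|+\varepsilon)\,d(\nu'-\nu)(x)=\int\frac{\varphi(x_0)-\varphi(x)}{(|x-x_0|+\varepsilon)^2}\,dx.$$

Suppose $\varphi$ has a negative minimum. It is attained at some $x_0\in\bigcup I_l$. The right side is then negative and decreases as $\varepsilon\to0$, whereas the left side tends to $2(V_{\nu'}-V_\nu)(x_0)\ge0$. This is a contradiction. In the strict case the same identity excludes a zero minimum on $\bigcup I_l$. ∎

We apply this to the projections of complex cuts onto a line. A cut is connected, so its projection is an interval. Projection shortens distances, so if $\nu$ is the projection of $\mu$ on the real axis, then

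$$V_\nu({\rm Re}\,v)\le\int\log|v-s|\,d\mu(s).\tag{8}$$

Here is a first consequence.

**Size of the cuts.** *If $k$ cuts of mass one have total potential at most $k\log\rho$ on themselves, they lie within $2\rho$ of the convex hull of their centers.*

To see this, project on any direction and let $b=\max x_l$. Take $\nu'$ to be $k$ times the arcsine distribution on $[b-2\rho,b+2\rho]$, and $C=\sum_l(b-x_l)$. Then $V_{\nu'}\ge k\log\rho$ and $f'\ge f_0$, with $f'=f_0$ for $x\ge b+2\rho$. By the lemma, no projected cut extends beyond $b+2\rho$.

For a single continuum this bound is classical, and the extremality of the segment in the sense of the lemma is due to Baernstein, Laugesen and Pritsker [12].

### Positive coupling

Let $q^c$ be the supremum of those $r>0$ for which the solution continues within $\mathcal W$ along $[0,r]$. For $q=r<q^c$ the polynomial $P$ is real, and the cuts are real intervals $I_l(r)$. This is the limit shape of [4].

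Indeed, $P/y=1+rR/y^2$ has positive real part off the cuts, so each cut contains exactly one root of $P$. This root is real by conjugation symmetry. On the cut, $P=2\sqrt{rR}\cos\theta$ and $d\mu=|d\theta|/\pi$. The real segment of the cut through the root runs between $\cos\theta=\pm1$, and therefore carries all the mass. The $2k$ edges are the zeros of $W$.

At the right edge $e$ of the first cut, every cut lies on one side of $e$. Jensen's inequality gives

$$rR(e)=y(e)^2\le\prod_l(e-a_l)^2,\qquad a_1\le e\le a_2.\tag{9}$$

In particular $q^c$ is finite.

### Complex coupling

Let $|q|\le r<q^c$, and consider any solution in $\mathcal W$ with the given $a$. Let $\nu$ be the projection of its measure, and let $\nu'$ be the measure of the real solution at $r$. By (5) and (8),

$$2V_\nu\le\log|q|\le\log r\le2V_{\nu'}$$

on the projected cuts. The lemma, with $C=0$, gives $f_0\le f_\nu\le f_{\nu'}$. Outside the intervals $I_l(r)$ we have $f_{\nu'}=f_0$, so no projected cut can cross a point there. Hence

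$$ {\rm Re}\,E_l(q)\subset I_l(r).\tag{10}$$

The bound on the size of the cuts also gives $|{\rm Im}\,v|\le2r^{1/2k}$ on them. They are thus confined to disjoint rectangles, and **the series converge for $|q|<q^c$.**

By (10) the intervals $I_l(r)$ grow with $r$. If their limits at $q^c$ were disjoint, the solution would continue further. So two adjacent edges collide at $q^c$. The cycle around the gap between them vanishes, and a monopole is massless.

### The singularity

We now show that $q^c$ is a singular point of the prepotential. Let a dot denote $\partial/\partial\log r$ at fixed $a$, and put $H=P/2-\dot P$. Then $\dot y/y=\frac12-H/\sqrt W$.

Since $a$ is fixed, $H\,dv/\sqrt W$ has vanishing $A$-periods. So $H$, which has degree $k$, has exactly one zero in each cut. The function

$$\Theta=\int\frac{2H}{\sqrt W}\,dv=v-\frac{2\dot N}{v}+\cdots$$

is single valued off the cuts. Near an edge $e$,

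$$\Theta-\Theta(e)\simeq2A_e\sqrt{v-e},\qquad A_e^2=\frac{4H(e)^2}{W'(e)},\qquad \dot e=\frac{2P(e)H(e)}{W'(e)},$$

where the last equation follows from $W(e)=0$.

Both $d\Theta$ and $d\dot\Theta$ are differentials of the second kind with zero $A$-periods. By the bilinear relations, the residues of $\dot\Theta\,d\Theta$ sum to zero. Each point at infinity contributes $2\ddot N$, and each edge contributes $-2A_e^2\dot e$. Thus

$$\ddot N=4\sum_e\frac{P(e)H(e)^3}{W'(e)^2}.\tag{11}$$

Every term is positive, because $P$ and $H$ both have one zero in each cut.

It remains to bound $H(e)$ from below. In the upper half plane, ${\rm Im}\,\Theta$ is harmonic. It vanishes on the real axis off the cuts and has zero normal derivative on them. It is positive inside each cut, because $\Theta'>0$ off the cuts and $H$ changes sign only once in each.

For $I_l=[e_-,e_+]$, consider ${\rm Im}\,\Theta-{\rm Im}\sqrt{(v-e_-)(v-e_+)}$. This function reflects evenly across $I_l$, is nonnegative on the rest of the real axis, and vanishes at infinity. By the maximum principle it is nonnegative. Approaching an edge of $I_l$ gives $|A_e|^2\ge|I_l|/4$, and (11) becomes

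$$\ddot N\ \ge\ \frac{|P(e)|\,|I_l|^{3/2}}{16\,|W'(e)|^{1/2}}.$$

At a colliding edge $W'(e)\to0$, while $|I_l|$ and $|P(e)|=2\sqrt{rR(e)}$ stay away from zero. So $\ddot N\to\infty$ as $r\to q^c$. By (7), the series for $\mathcal F_{\rm inst}$ and for $P$ have radius exactly $q^c$. This proves III for the pure theory.

### Comparison with known singular points

The radius can be found without continuing any solution. Take a real $P$ with real roots, whose critical values all have modulus at least $2\sqrt{q_*}$, with equality for at least one. Then $\Gamma$ consists of $k$ intervals of mass one, some of them touching. If $a_l$ are their centers of mass, then $q^c(a)=q_*$.

For if $q^c<q_*$, the strict form of the lemma places the limiting cuts at $q^c$ in the interiors of these intervals, where they cannot touch. If $q^c>q_*$, the lemma places the touching intervals inside the disjoint $I_l(r)$ for $q_*<r<q^c$.

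As an example, the Chebyshev polynomial $P=2\Lambda^kT_k(v/2\Lambda)$ of [13] gives, with the labels in decreasing order,

$$q^c=\Lambda^{2k}\qquad\text{at}\qquad a_l=\frac{2k\Lambda}{\pi}\Big(\sin\frac{l\pi}k-\sin\frac{(l-1)\pi}k\Big).$$

For $k=2$ and moduli $\pm a$ this is $q^c=(\pi a/4)^4$, the familiar SU(2) monopole point.

The proof of (10) used only the real parts of the moduli. So for complex $a$, the series converge whenever $|q|<q^c({\rm Re}\,e^{i\vartheta}a)$ for some angle $\vartheta$ at which these real parts are distinct.

## 4 Generalizations

### The periods of an arbitrary product

Fix $j$, and write $X_i=|c_iP_i/c_jP_j|$. Let $h(v)$ be the infimum in (3). It tends to zero at infinity with the $z_i$, so $K_j$ is compact.

Off $K_j$, the $j$th term of (1) dominates the sum of the others on some circle $|t|=\xi$. By Rouché's theorem exactly $j$ roots lie outside this circle; this is Pellet's criterion. Factorizing (1) shows that $\log(y_j/P_j)$ is the constant term in $t$ of

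$$\log\Big(1+\sum_{i\ne j}(-1)^{i-j}\frac{c_iP_i}{c_jP_j}\,t^{j-i}\Big).$$

Its expansion is the classical hypergeometric series for the roots of a polynomial [14], and is majorized by $-\log(1-h)$.

Suppose the roots of $P_j$ lie in different components of $K_j$. We can then surround each of them by a contour on which $h<1$, and integrate term by term in

$$a_{jl}=\alpha_{jl}-\frac1{2\pi i}\oint\log\frac{y_j}{P_j}\,dv.$$

This proves (2) and its convergence. The term $n_{j\pm1}=1$ is the one-instanton result of [3], and for $M=1$ we recover the series of [6].

For the converse we treat one direction of summation at a time. Let $\mathcal P$ be the polytope of weights $p_i\ge0$ with $\sum p_i=1$ and $\sum(i-j)p_i=0$. The weighted inequality of the means, with its case of equality, gives

$$h=\max_{p\in\mathcal P}\prod_{i\ne j}(X_i/p_i)^{p_i}.\tag{12}$$

Hence $K_j=\bigcup_pK^p$, where $K^p$ is the set on which the product is at least one. By the maximum principle, every component of $K^p$ contains a root of $P_j$. We say that such a set *separates* if no component contains two roots.

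*Rational directions.* Let $p_i=n_i/n$ and $\Phi=\prod_{i\neq j} P_i^{n_i}/P_j^n$. Let $\ell$ be the infimum of the levels $\ell'$ for which $\{|\Phi|\ge\ell'\}$ separates. We claim that, for generic roots,

$$\max_l\ \limsup_{L\to\infty}\Big|\mathop{\rm Res}_{v=\alpha_{jl}}\Phi^L\Big|^{1/L}=\ell.$$

We have $\partial\log\Phi/\partial\alpha_{jl}=n/(v-\alpha_{jl})$. This takes different values at different points and has nonzero $v$-derivative. So, outside a hypersurface in the roots, the finite nonzero critical values of $\Phi$ are distinct and their critical points are nondegenerate.

Let $O_l$ be the component of $\{|\Phi|>\ell\}$ containing $\alpha_{jl}$. For $|s|<1/\ell$, the solutions of $\Phi(v)=1/s$ in $O_l$ sum to

$$n\alpha_{jl}+\sum_{L\ge1}\frac{s^L}{L}\mathop{\rm Res}_{v=\alpha_{jl}}\Phi^L,$$

and this sum is holomorphic in $s$. The closures of two of the $O_l$ meet at a critical point $v_0$. Of the two solutions that collide at $v_0$, one belongs to each component. The sum for either component therefore has a square root singularity at $s=1/\Phi(v_0)$, which proves the claim.

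Now apply Stirling's formula to the terms $\{Ln_i\}$ of (2). Their largest exponential growth rate is $\kappa\ell$, where $\kappa|\Phi|=\prod(X_i/p_i)^{n_i}$. If $q$ is in the domain of convergence, then $\kappa\ell<1$, and $K^p$ separates. There are countably many rational $p$, so this holds for all of them outside a countable union of hypersurfaces.

*Irrational directions.* Choose $\eta>0$ with $(1+\eta)q$ still in the domain. This rescaling multiplies the product in (12) by a factor greater than one, uniformly in $p$. On $K^p$, the ratios of those $X_i$ with $p_i>0$ are bounded above and below. So $K^p$ at $q$ is contained in $K^{p'}$ at $(1+\eta)q$, for a nearby rational $p'$ with the same vanishing entries. Therefore every $K^p$ separates.

*The union.* The set $Z=\{(p,v):v\in K^p\}$ is compact. Label each of its points by the root lying in the same component of $K^p$. The points with a given label form a closed set, because for $p'$ near $p$ the set $K^{p'}$ lies in a small neighborhood of $K^p$.

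For fixed $v$, the logarithm of the product in (12) is concave in $p$. The fiber of $Z$ over $v$ is therefore connected and carries a single label. So $K_j$ is a union of $k_j$ disjoint compact sets, each containing one root. This completes the proof of I.

For two factors the criterion is elementary. The set $K_1$ is given by

$$4|z_1|-4|z_2|+18|z_1z_2|+27|z_1z_2|^2\ \ge\ 1,$$

because $h<1$ exactly when $\xi^3-\xi^2+|z_1|\xi+|z_1^2z_2|$ has two distinct positive roots.

### The coefficients of the curve

The multivariable Lagrange inversion formula [15], applied to $a=\alpha+B(\alpha,q)$, gives

$$P_j(v;a,q)=\sum_{\bf m}\frac{(-\partial_a)^{\bf m}}{{\bf m}!}\left[\,\prod_l(v-a_{jl})\ B(a,q)^{\bf m}\,\det\Big(1+\frac{\partial B}{\partial a}\Big)\right].\tag{13}$$

Here ${\bf m}$ is a multi-index over all the moduli. Since $B=O(q)$, each instanton order is a finite sum.

Write $a_{0n}$ and $a_{M+1,n}$ for the masses and assign them the radius zero. Choose radii $\rho_{jl}>0$ such that, for each $j$, the closed discs of radius $\rho_{jl}$ about the $a_{jl}$ are disjoint. Then (13) and the prepotential converge provided that, for all $j$ and $l$,

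$$|q_j|\ <\ \frac{\rho_{jl}^2}{4}\ \frac{\prod_{n\ne l}\big(|a_{jl}-a_{jn}|-\rho_{jl}-\rho_{jn}\big)^2}{\prod_{i=j\pm1}\prod_n\big(|a_{jl}-a_{in}|+\rho_{jl}+\rho_{in}\big)}.\tag{14}$$

To prove this, follow a path from $q=0$ in the polydisc, and suppose that each cut lies in its open disc. On $E_{jl}$, equality in (5) reads

$$2\int_{E_{jl}}\log|v-s|\,d\mu_j=\log|q_j|+U_{j-1}+U_{j+1}-2\sum_{n\ne l}\int_{E_{jn}}\log|v-s|\,d\mu_j.$$

By (14), the right side is at most $2\log\rho$ for some $\rho<\rho_{jl}/2$ that is fixed along the path. The bound on the size of a single cut then confines $E_{jl}$ to the strictly smaller disc of radius $2\rho$. No cut can reach the boundary of its disc, and the continuation argument of Section 2 proves II.

The discs of neighboring factors may overlap, so (14) also covers massless hypermultiplets.

### Heavy matter

Let all moduli and masses be real, and suppose that there are real centers $b_1,\dots,b_M$ with

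$$|a_{jl}-b_j|\le w,\qquad |a_{j\pm1,n}-b_j|\ge d\ge30\,w.\tag{15}$$

Put $R_j=\prod_{i=j\pm1}\prod_n(v-a_{in})$, which has degree less than $2k_j$. When only $q_j$ is nonzero, the problem is that of Section 3 with $R=R_j$. Changing the signs of both $q_j$ and $R_j$ if necessary, we take $R_j>0$ near $b_j$. Let $q_j^c$ be the end of the positive branch of solutions.

We show that the cuts of the $j$th factor stay in the disc $D_j$ of radius $7w$ about $b_j$. As before, we assume this along a path and derive a strictly stronger bound.

*The real solution.* While its cuts lie in $D_j$, they are real intervals and (9) holds. For $v\in D_j$ we get

$$r|R_j(v)|\le(2w)^{2k_j}\Big(\frac{d+7w}{d-w}\Big)^{2k_j}\le\Big(\frac{74w}{29}\Big)^{2k_j}.\tag{16}$$

The cuts therefore lie within $w+148w/29<6.2\,w$ of $b_j$. So they stay in $D_j$, and (16) holds, for all $r<q_j^c$.

*The neighbors.* Now let all couplings be complex, with $e^{\epsilon_j}|q_j|\le r_j<q_j^c$. Expand the potential of a neighboring cut about its center of mass. The linear term vanishes by (6). For $v\in D_j$, the remainder is at most

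$$\frac{(8w)^2}{2(d-15w)^2}\le\frac{128\,w^2}{d^2}.$$

Summing over the neighboring cuts, equality in (5) gives

$$2U_j(v)\le\log\big(r_j|R_j(v)|\big)\qquad\text{on }\Gamma_j.\tag{17}$$

By (16), $\Gamma_j$ again lies within $6.2\,w$ of $b_j$.

*The projection.* Let $v=x+i\eta\in\Gamma_j$ and $s=x'+i\eta'$, and let $\nu$ be the projection of $\mu_j$. Leaving the real axis increases $|R_j|$, but it increases the self-interaction by more.

Both $|x-x'|$ and $|\eta-\eta'|$ are at most $14w$, and $\int\eta'\,d\mu_j=0$. Using $\log(1+u)\ge u\log2$ for $0\le u\le1$, we find

$$2U_j(v)-2V_\nu(x)=\int\log\Big(1+\frac{(\eta-\eta')^2}{(x-x')^2}\Big)d\mu_j\ \ge\ \frac{k_j\,\eta^2\log2}{(14w)^2}.$$

The zeros of $R_j$ are at least $23w$ from $x$, so

$$\log|R_j(v)|-\log R_j(x)\le\frac{k_j\,\eta^2}{(23w)^2}.$$

Since $23^{-2}<14^{-2}\log2$, equation (17) implies

$$2V_\nu(x)\le\log\big(r_jR_j(x)\big)\le2V_{\nu'}(x),$$

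where $\nu'$ is the real one-factor solution at $r_j$. The lemma gives (10) for every factor. The cuts are confined to disjoint compact sets, which proves the first inclusion in (4).

If only $q_j$ is nonzero, the neighboring cuts are points, and the argument holds with $\epsilon_j=0$. The real intervals again grow until two of them collide. The derivation of (11) and of the divergence of $\ddot N$ used only that $R$ is positive on an interval containing the cuts. So the radius along the $q_j$ axis is exactly $q_j^c$.

A domain of convergence contains the projections of its points on the coordinate axes. This gives the second inclusion in (4) and completes the proof of III.

## 5 Conclusions

We have expressed the coefficients of the product group curve through the physical moduli to all instanton orders, removing the semiclassical ambiguity left in [2]. The series for the periods has the exact domain given by (3). The inverse series converges on the explicit domain (14). For real moduli with no matter or with heavy matter, its radius in each coupling is the first massless monopole point.

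Some cases remain open. For the inverse series with several nonzero couplings, we have located the boundary only within (4). For general complex moduli or light matter, (14) is only a sufficient condition. We have also not treated factors with vanishing $\beta$-function, whose cuts can reach infinity at finite coupling.

## References

1. E. Witten, hep-th/9703166.
2. J. Erlich, A. Naqvi and L. Randall, hep-th/9801108.
3. I. Ennes, S. Naculich, H. Rhedin and H. Schnitzer, hep-th/9901124.
4. N. Nekrasov and A. Okounkov, hep-th/0306238.
5. N. Nekrasov and V. Pestun, arXiv:1211.2240.
6. E. D'Hoker, I. Krichever and D. Phong, hep-th/9609041.
7. G. Chan and E. D'Hoker, hep-th/9906193.
8. *Geometric engineering of Seiberg–Witten theories with massive hypermultiplets*, hep-th/0212020, Section 2.2.
9. B. Le Floch, arXiv:2606.31953; see also P. Arnaudo, G. Bonelli and A. Tanzini, arXiv:2212.06741.
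10. M. Duits and A. Kuijlaars, arXiv:0704.0378; S. Delvaux, arXiv:1101.2644.
11. M. Matone, hep-th/9506102.
12. A. Baernstein II, R. Laugesen and I. Pritsker, *Moment inequalities for equilibrium measures in the plane*, Pure Appl. Math. Q. 7 (2011) 51.
13. M. Douglas and S. Shenker, hep-th/9503163.
14. M. Passare and A. Tsikh, *Algebraic equations and hypergeometric series*, in *The Legacy of Niels Henrik Abel* (Springer, 2004); S. Mane, arXiv:1607.04144.
15. I. J. Good, Proc. Cambridge Philos. Soc. 56 (1960) 367. The form used here is the Abhyankar–Gurjar formula; see H. Bass, E. Connell and D. Wright, Bull. Amer. Math. Soc. 7 (1982) 287.
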